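\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}%
  {\normalparindent}{\z@}{-\fontdimen2\font}%
  {\normalfont\bfseries}}
\makeatother
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\divg}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Scattering without frequency localization]{Scattering for the Three-Dimensional Focusing Energy-Critical Schr\"odinger Equation without Frequency Localization}
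\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
A short proof is given of scattering below the ground state for the focusing quintic Schr\"odinger equation in $\dot H^1(\R^3)$, without radial symmetry or finite mass. The interaction Morawetz identity is applied to the critical element itself, with an exponentially decaying weight. A Morrey bound and a hole-filling iteration control the error caused by the decay. They replace the frequency-truncation analysis in the proofs of Su--Zhao and Chung--Han.
\end{abstract}

\maketitle

\section{Introduction}
The focusing energy-critical Schr\"odinger equation has a stationary solution, so not every solution can disperse. The threshold problem asks whether all solutions below this ground state do. Concentration compactness reduces the problem to excluding one solution whose orbit is compact up to translations and dilations.

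In dimension three that solution may have infinite mass, while the interaction Morawetz functional, the natural tool against a moving center, is built from the mass density. The existing proofs therefore remove the low frequencies of the solution. Much of their work then goes into the source terms that the projection creates. Here we leave the solution untouched and make the weight decay instead. No source terms arise, and the new error is removed by an elementary iteration.

\paragraph{The equation and the theorem.}
The Cauchy problem is
\begin{equation}\label{NLS}
 (i\partial_t+\Delta)u=-F(u),\qquad F(z):=|z|^4z,\qquad u(0)=u_0\in\dot H^1(\R^3),
\end{equation}
where $\dot H^1:=\{v\in L^6:\nabla v\in L^2\}$. Write
\[
 A(v):=\|\nabla v\|_2^2,\qquad V(v):=\|v\|_6^6,\qquad E(v):=\tfrac12A(v)-\tfrac16V(v).
\]
Let $W(x):=(1+|x|^2/3)^{-1/2}$ and $G:=A(W)=V(W)$, so that $E(W)=G/3$. The sharp Sobolev inequality \cite{Aubin,Talenti} reads
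\begin{equation}\label{sharp}
 V(v)\le G^{-2}A(v)^3,\qquad v\in\dot H^1.
\end{equation}
Solutions are always strong: they are continuous in $\dot H^1$, lie in $L^{10}_{t,x}$ on compact time intervals, and satisfy Duhamel's formula.

\begin{theorem}\label{mainthm}
Suppose that $u_0\in\dot H^1(\R^3)$ and
\begin{equation}\label{threshold}
 E(u_0)<E(W),\qquad \|\nabla u_0\|_2<\|\nabla W\|_2.
\end{equation}
Then the maximal solution $u$ of \eqref{NLS} is global and belongs to $L^{10}(\R\times\R^3)$, and for some $u_\pm\in\dot H^1(\R^3)$,
\[
 \lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{\dot H^1}=0.
\]
\end{theorem}

\paragraph{Earlier work.}
The defocusing equation in $\R^3$ was settled by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} and revisited by Killip and Visan \cite{KV3}. In the focusing case, Kenig and Merle \cite{KM} treated radial data in dimensions three, four and five. General data were handled by Killip and Visan \cite{KV5} in dimensions five and higher, and by Dodson \cite{Dodson4} in dimension four.

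Theorem~\ref{mainthm} is due to Su and Zhao \cite{SZ}, and a second proof was given by Chung and Han \cite{CH}. Both apply a convex interaction weight with a density-dependent radius to a high-frequency part $P_{>\nu}u$. Both obtain $u\in L^\infty_tL^4_x$ from a recurrence over frequencies. To estimate the effect of $P_{>\nu}F(u)-F(P_{>\nu}u)$, Su and Zhao combine cancellations with the long-time Strichartz estimates of \cite{KV3}; they also use the exclusion of rapid cascades from that paper. Chung and Han use a normal form and a frequency-gap estimate.

\paragraph{The infinite-mass obstacle.}
We measure the large-scale behavior of the critical element by a single Morrey norm,
\[
 Y(t)^2:=\sup_{x,\,r}\frac1r\int_{B(x,r)}|u(t)|^2 .
\]
This norm is finite for $W$. If $N(t)\ge1$ is the frequency scale of the critical element, the proof consists of two opposing estimates over time intervals $I$:
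\begin{align}
 \sup_{|I|=T}\int_IY^2\,dt&\lesssim\sup_{|I|=T}\int_IN^{-1}\,dt,\label{first}\\
 \int_IN^{-1}\,dt&\lesssim\eps^{1/2}\int_IY^2\,dt+C(\eps).\label{second}
\end{align}
Together they give $Y\in L^2(\R)$, which forces the mass to vanish. Estimate \eqref{first} comes from the double Duhamel formula. The a priori boundedness of $Y$ comes from the same formula applied to the differences $u(\cdot+z)-u$, whose forcing is integrable from the outset.

\paragraph{The decaying weight and closure.}
Estimate \eqref{second} is the interaction Morawetz inequality for the weight
\[
 k(x)=\lambda e^{-|x|/\lambda}-Re^{-|x|/R},\qquad \lambda=\lambda(t)\le R.
\]
Its action is $O(R^3)$ by the energy bound alone. The weight fails to be convex at distances of order $R$, and the direct bound for the resulting error is $O(Y^2)$, with no small factor. Up to a small term, however, that error is also bounded by the \emph{increase of the main positive term} when $R$ is doubled. The main term grows at most like $\log R$, so finitely many doublings make the error negligible. This is Widman's hole-filling device \cite{Widman}.

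The Morrey norm also shortens the proof of positivity. Because a small error involving $Y^2$ is allowed, one of the two interacting points can be held fixed, and the tail of the solution is handled by the standard Sobolev inequalities on balls and spheres. This takes the place of the angular and convolution inequalities of \cite{CH}. Beyond the local theory and the Kenig--Merle reduction, we use no Strichartz estimate and no Littlewood--Paley decomposition.

\paragraph{Ideas taken from earlier proofs.}
The exponential profile, the directional energy gap, the freezing of the Hessian on the concentration region, and the implicit radius whose motion has a favorable sign are from \cite{SZ}. So is the use of time averages of $\|u(t)\|_5^5$ to close the estimates. A Gaussian version of that scheme is in \cite{CH}, whose computations we follow in Lemmas~\ref{phase} and~\ref{direction}. Bounding local mass by a double Duhamel formula goes back to \cite[Section~14]{CKSTT}, and Lemma~\ref{DD} is a pointwise form of the Gaussian argument in \cite[Section~3]{KV3}. Interaction weights truncated in space appear in \cite{CKSTT,KV3}, together with a frequency cutoff, and in the four-dimensional arguments of \cite{Dodson4,DMMZ}. The zero-mass ending is modeled on \cite{KV3,CH}. Everything we need from these sources is proved below.

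\paragraph{Conventions.}
Spatial integrals are over $\R^3$ unless a domain is shown, and $\widehat v(\xi):=\int e^{-ix\cdot\xi}v\,dx$. For matrices, $H:H':=\tr(H^TH')$, and $\succeq$ is the order of quadratic forms. We fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$, and put $\chi_R:=\chi(\cdot/R)$. The uncentered Hardy--Littlewood maximal operator in time is $\cM$. Implicit constants and the letter $C$ depend at most on the compact set $\K$ of Section~\ref{sec:reduction}.

\paragraph{Organization.}
Section~\ref{sec:reduction} constructs the critical element and records the interaction identity. Section~\ref{sec:mass} proves \eqref{first}. Section~\ref{sec:positive} treats positivity and the inner radius. Section~\ref{sec:closure} proves \eqref{second} and the theorem.

\section{The Critical Element and the Interaction Functional}\label{sec:reduction}
\subsection{A two-sided compact orbit}
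We use the following local theory; see \cite{CW}, \cite[Section~2]{KM} and \cite{TV}. Each datum in $\dot H^1$ has a unique maximal solution, and its energy is conserved. If the $L^{10}_{t,x}$ norm over the lifespan is finite, the solution is global and scatters in both directions. If $v_n(0)\to v(0)$ in $\dot H^1$ and $J\ni0$ is a compact interval in the lifespan of $v$, then the $v_n$ are eventually defined on $J$, are bounded in $L^{10}(J\times\R^3)$, and converge to $v$ in $C(J;\dot H^1)$. Finally, the densities
\[
 \rho:=|u|^2,\qquad j:=\im(\bar u\nabla u),\qquad \mathbf T:=\re(\nabla\bar u\otimes\nabla u)
\]
of a solution $u$ satisfy, in distributions,
\begin{equation}\label{laws}
 \partial_t\rho=-2\divg j,\qquad
 \partial_tj=-2\divg\mathbf T+\nabla\bigl(\tfrac12\Delta\rho+\tfrac23\rho^3\bigr).
\end{equation}
When $A(u)\le G$, the first law gives $|\frac d{dt}\|\chi_Ru\|_2^2|\lesssim R^{-1}\|\chi_Ru\|_2$, and hence
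\begin{equation}\label{localmass}
 \|\chi_Ru(s)\|_2\le\|\chi_Ru(t)\|_2+C|t-s|/R.
\end{equation}

Assume from now on that Theorem~\ref{mainthm} is false. Put
\[
 \cT_{N,x}v:=N^{-1/2}v(x+\cdot/N).
\]
By \cite[Propositions~4.1 and~4.2]{KM}, which do not assume radial symmetry, there is a maximal solution $u_c$ with data satisfying \eqref{threshold} and with the following two properties, after a time reversal if necessary. Its $L^{10}_{t,x}$ norm on the forward lifespan $(0,T_+)$ is infinite. For suitable parameters, the set $\{\cT_{N(t),x(t)}u_c(t):0<t<T_+\}$ has compact closure $\K$ in $\dot H^1$.

By \eqref{sharp}, $A(v)\le G$ implies $E(v)\ge A(v)/3$. Since $E_c:=E(u_c)<G/3$, the value $A=G$ is reached neither along the orbit nor on $\K$. Thus
\begin{equation}\label{Kdata}
 A(v)<G,\qquad 0<E(v)=E_c<G/3\qquad(v\in\K).
\end{equation}
In particular $0\notin\K$. The following normalization is a form of the one in \cite[Sections~4 and~5]{KV5}.

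\begin{proposition}\label{orbit}
There are a global solution $u$, a Borel function $N:\R\to[1,\infty)$ and points $x(t)$ such that $\cT_{N(t),x(t)}u(t)\in\K$ for every $t\in\R$.
\end{proposition}
\begin{proof}
\emph{1. Limits of rescalings.} Call $(N,x)$ admissible for $v\in\dot H^1$ if $\cT_{N,x}v\in\K$, and let $\mathcal O$ be the set of $v$ having an admissible pair. If $\phi_n$ stays in a compact set and $|\log N_n|+|x_n|\to\infty$, then $\cT_{N_n,x_n}^{\pm1}\phi_n\rightharpoonup0$. As $0\notin\K$, admissible pairs for a convergent sequence in $\mathcal O$ therefore have a subsequence converging to an admissible pair for the limit. In particular $\mathcal O$ is closed.

Let $v$ be a solution and let $(N_n,x_n)$ be admissible for $v(t_n)$. The solutions $\cT_{N_n,x_n}v(t_n+s/N_n^2)$ have data in $\K$, which converge along a subsequence. We call the maximal solution with the limiting datum a \emph{limit of $v$ along $t_n$}. By the local theory, limits of maximal $\mathcal O$-valued solutions are $\mathcal O$-valued. So is a limit of $u_c$ along $t_n\uparrow T_+$. Indeed, $\|u_c\|_{L^{10}((0,t_n)\times\R^3)}\to\infty$, so each compact interval in the lifespan of the limit corresponds to positive times of $u_c$ for large $n$.

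\emph{2. Every maximal $\mathcal O$-valued solution $v$ is global.} Let $N_v(t)$ be admissible scales. Data in $\K$ have a common existence time, so $N_v(t)\to\infty$ at a finite endpoint. There $v(t)\rightharpoonup0$, and $\|\chi_Rv(t)\|_2\to0$ for each $R$. Then \eqref{localmass} gives $\|\chi_Rv(0)\|_2=O(1/R)$. Hence $v(0)=0$, which is impossible.

\emph{3. A lower bound for the scale.} Fix such a $v$. We claim that for each $n$ there is $t_n$ with
\[
 N_v(t)\ge\tfrac12N_v(t_n)\qquad\text{for }|t-t_n|\le nN_v(t_n)^{-2}.
\]
Otherwise, for some $n$, there are times $s_0=0,s_1,\dots$ with $N_v(s_{m+1})<\frac12N_v(s_m)$ and $|s_{m+1}-s_m|\le nN_v(s_m)^{-2}$. Summing gives $N_v(s_m)^2|s_m|\le n$. A limit of $v$ along $s_m$ is global, so the rescalings converge to it in $C([-n,n];\dot H^1)$. At the times $-N_v(s_m)^2s_m$ they tend weakly to zero, being rescalings of $v(0)$ with $N_v(s_m)\to0$. The limit thus vanishes at some time, a contradiction.

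A limit of $v$ along $t_n$ has an admissible scale at least $1/2$ at every time. One dilation of it is the required $u$. Take $N(t)$ to be the largest admissible scale; it is upper semicontinuous by Step~1.
\end{proof}

This solution $u$ is fixed for the rest of the paper, and $g:=|u|$. Compactness has two consequences. First, for some constant $C_0$,
\begin{equation}\label{core}
 \int_{B(x(t),C_0/N(t))}g^6\gtrsim1,\qquad \int_{B(x(t),C_0/N(t))}g^2\gtrsim N(t)^{-2}.
\end{equation}
Second, $(1-\chi_R)v\to0$ in $\dot H^1$ as $R\to\infty$, uniformly for $v\in\K$. So for each $\eta\in(0,1)$ there are $C_\eta$ and functions $h=h(t)\in\dot H^1$ with
\begin{equation}\label{tail}
 |h|\le g,\qquad \|\nabla h\|_2\le\eta,\qquad h=u\ \text{ outside }B_t:=B\bigl(x(t),C_\eta/N(t)\bigr).
\end{equation}
Since $N\ge1$, the function $u-h$ is bounded in $L^1$ uniformly in time. The dispersive estimate gives $\|e^{-it\Delta}(u-h)(t)\|_\infty\to0$ as $|t|\to\infty$. Because $\eta$ is arbitrary,
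\begin{equation}\label{nowaste}
 e^{-it\Delta}u(t)\rightharpoonup0\quad\text{in }\dot H^1\qquad(t\to\pm\infty).
\end{equation}

\subsection{Unprojected interaction balance}
In this subsection assume that $u\in C(\R;L^4)$. This is proved independently in Proposition~\ref{morrey}. For a real even $k\in W^{4,1}(\R^3)$, define
\[
 \cI_k(t):=\iint k(x-y)\rho(t,x)\rho(t,y)\,dxdy.
\]
Then $\cI_k\in C^2(\R)$, and the interaction identity \cite{CKSTT,PV} takes the form
\begin{align}
 \cI_k'&=4\iint\nabla k(x-y)\cdot j(x)\rho(y)\,dxdy,\label{I1}\\
 \tfrac18\cI_k''&=\iint D^2k(x-y):\bigl[\rho(y)\mathbf T(x)-j(x)\otimes j(y)\bigr]\,dxdy\label{I2}\\
 &\quad-\iint\bigl[\tfrac13\Delta k(x-y)\,g(x)^6+\tfrac14\Delta^2k(x-y)\,\rho(x)\bigr]\rho(y)\,dxdy.\notag
\end{align}
To justify it, let $\phi$ be an even mollifier. By \eqref{laws}, $\phi*\rho\in C^2(\R;H^m)$ for every $m$. Differentiation and integration by parts thus prove the formulas for $k*\phi*\phi$. Now
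\[
 \rho\in C_t(L^2\cap L^3),\qquad j\in C_tL^{3/2},\qquad \mathbf T,\,g^6\in C_tL^1,\qquad W^{4,1}\subset W^{2,3/2}.
\]
By Young's inequality, each integral above converges absolutely and is jointly continuous in $(t,k)\in\R\times W^{4,1}$. So the mollifier can be removed.

The phase of $u$ can be discarded at a cost measured by the failure of convexity.

\begin{lemma}[Phase reduction]\label{phase}
Suppose in addition that $\widehat k\le0$, that $\beta\in L^{3/2}$ is even and nonnegative, and that $H:=D^2k+\beta\,\Id\succeq0$. Then
\[
 \tfrac18\cI_k''\ge\iint\rho(y)H(x-y):\bigl[\nabla g\otimes\nabla g-\tfrac13g^6\Id\bigr](x)\,dxdy
 -2\int(\beta*\rho)|\nabla u|^2.
\]
\end{lemma}
\begin{proof}
The contribution of $\Delta^2k$ to \eqref{I2} is nonnegative by Plancherel's theorem. Put $p:=j/g$, with $p:=0$ where $g=0$. Then $\mathbf T=\nabla g\otimes\nabla g+p\otimes p$ almost everywhere. With $Z:=g(y)p(x)-g(x)p(y)$, symmetrization in $x,y$ shows that the terms containing $p$ and $j$ add up to
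\[
 \tfrac12\iint Z\cdot D^2k(x-y)Z\ge-\tfrac12\iint\beta(x-y)|Z|^2\ge-2\int(\beta*\rho)|p|^2.
\]
In the remaining terms use $D^2k=H-\beta\,\Id$ and $\Delta k\le\tr H$. The lemma follows because $|\nabla g|^2+|p|^2=|\nabla u|^2$.
\end{proof}

\section{Local Mass Control}\label{sec:mass}
\subsection{Trace inequalities and the double Duhamel formula}
For $v\in L^2_{\rm loc}$, define
\[
 [v]^2:=\sup_{x\in\R^3,\ r>0}\frac1r\int_{B(x,r)}|v|^2\in[0,\infty].
\]
We use the classical inequality of Meyers and Ziemer \cite{MZ}, \cite[Section~5.12]{Ziemer}. It states that if a positive measure on $\R^3$ satisfies $\mu(B(x,r))\le Lr^2$ for all balls, then
\begin{equation}\label{MZ}
 \int|\phi|\,d\mu\lesssim L\|\nabla\phi\|_1,\qquad\phi\in C_c^1(\R^3).
\end{equation}

\begin{lemma}\label{trace}
Let $h\in\dot H^1$ and $v\in L^2_{\rm loc}$, and let $S$ be a sphere of radius $r$. Then
\begin{align}
 \int|h|^4|v|&\lesssim[v]\,\|\nabla h\|_2^4,& \|h\|_4^2&\lesssim[h]\,\|\nabla h\|_2,\label{volume}\\
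 \int_S|h|^4&\lesssim\|\nabla h\|_2^4,& \int_S|h|^2&\lesssim r^{1/2}[h]\,\|\nabla h\|_2.\label{surface}
\end{align}
\end{lemma}
\begin{proof}
Cutoffs and mollification do not increase $[h]$, so by Fatou's lemma we may take $h\in C_c^\infty$. Inequality \eqref{MZ} applies to $|v|\,dx$ with $L\lesssim[v]$, and to surface measure on $S$ with $L\lesssim1$. The two left-hand estimates follow by taking $\phi=|h|^4$, since $\|\nabla\phi\|_1\lesssim\|h\|_6^3\|\nabla h\|_2$. Taking $v=h$ and $\phi=|h|^3$ gives $\|h\|_4^4\lesssim[h]\|h\|_4^2\|\nabla h\|_2$. Finally, let $B$ be the ball bounded by $S$, centered at $0$ after a translation. The divergence theorem and $\|h\|_{L^2(B)}\lesssim r\|\nabla h\|_2$ give
\[
 \int_S|h|^2=\frac1r\int_B\divg(x|h|^2)\lesssim\|h\|_{L^2(B)}\|\nabla h\|_2\le r^{1/2}[h]\,\|\nabla h\|_2.\qedhere
\]
\end{proof}

The first estimate in \eqref{volume} bounds an $L^1$ forcing term by a Morrey norm. The next lemma goes in the opposite direction. Set
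\[
 \kappa_r(a):=a^{-3/4}(1+a/r^2)^{-3/4},\qquad a,r>0.
\]

\begin{lemma}[Double Duhamel bound]\label{DD}
Let $v\in C(\R;\dot H^1)$ solve $(i\partial_t+\Delta)v=-\Phi$ with $\Phi\in C(\R;L^{6/5})$. Suppose that $\varphi(t):=\|\Phi(t)\|_1$ is bounded and that $e^{-it\Delta}v(t)\rightharpoonup0$ in $\dot H^1$ as $t\to\pm\infty$. Then, for all $t$, $x_0$ and $r$,
\begin{equation}\label{DDbound}
 \int_{B(x_0,r)}|v(t)|^2\lesssim\int_0^\infty\kappa_r(a)\varphi(t-a)\,da\int_0^\infty\kappa_r(b)\varphi(t+b)\,db.
\end{equation}
In particular $[v(t)]\lesssim\cM\varphi(t)$.
\end{lemma}
\begin{proof}
Take $x_0=0$ and $\gamma(z):=e^{-|z|^2/r^2}$. By Duhamel's formula,
\[
 v_n^\pm:=\mp i\int_{1/n}^ne^{\mp ia\Delta}\Phi(t\pm a)\,da
 =e^{\mp i\Delta/n}v(t\pm\tfrac1n)-e^{\mp in\Delta}v(t\pm n),
\]
where the integrals converge in $L^6$. Both sequences tend to $v(t)$ weakly in $\dot H^1$, hence strongly in $L^2(\gamma\,dz)$. Therefore
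\begin{align*}
 \int\gamma|v(t)|^2&=\lim_{n\to\infty}\langle\gamma v_n^-,v_n^+\rangle\\
 &\le\int_0^\infty\!\!\int_0^\infty\bigl|\langle e^{ib\Delta}\gamma e^{ia\Delta}\Phi(t-a),\Phi(t+b)\rangle\bigr|\,da\,db.
\end{align*}
Put $\zeta:=r^{-2}-\frac i4(a^{-1}+b^{-1})$. At the point $(x,y)$, with $\xi:=\frac x{2b}+\frac y{2a}$, the kernel of $e^{ib\Delta}\gamma e^{ia\Delta}$ has modulus
\[
 (16\pi^2ab)^{-3/2}\Bigl|\int e^{-\zeta|z|^2-iz\cdot\xi}\,dz\Bigr|
 \lesssim(ab|\zeta|)^{-3/2}\lesssim\Bigl(a+b+\frac{ab}{r^2}\Bigr)^{-3/2}.
\]
This is at most a constant times $\kappa_r(a)\kappa_r(b)$, because
\[
 (a+b+ab/r^2)^2\ge(a+ab/r^2)(b+ab/r^2).
\]
This proves \eqref{DDbound}. The last assertion holds because $\kappa_r$ is decreasing and $\int_0^\infty\kappa_r=Cr^{1/2}$.
\end{proof}

\subsection{The Morrey norm of the critical element}
Set
\[
 Y(t):=[u(t)],\qquad f(t):=\|F(u(t))\|_1.
\]
Both functions are lower semicontinuous, and \eqref{volume} gives
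\begin{equation}\label{fY}
 f(t)+\|u(t)\|_4^2\lesssim Y(t).
\end{equation}

\begin{proposition}\label{morrey}
The function $Y$ is bounded, $u\in C(\R;L^4)$, and \eqref{first} holds for all $T>0$.
\end{proposition}
\begin{proof}
Let $v\in L^6$. H\"older's inequality on the ball $B_t$ of \eqref{tail}, and \eqref{volume} outside it, give
\begin{equation}\label{split}
 \int|u(t)|^4|v|\lesssim\bigl(C_\eta/N(t)\bigr)^{1/2}\|v\|_6+\eta^4[v].
\end{equation}
The same bound holds with $u(t)$ replaced by any translate.

\emph{1. Differences.} Fix $z\in\R^3$ and put
\[
 u_z(t,x):=u(t,x+z),\qquad v:=u_z-u,\qquad\Phi:=F(u_z)-F(u).
\]
Then $|\Phi|\lesssim(|u|^4+|u_z|^4)|v|$. Since $\|v\|_2\le|z|\|\nabla u\|_2$,
\[
 m_z:=\sup_t\|\Phi(t)\|_1\lesssim\sup_t\|v(t)\|_3\lesssim|z|^{1/2}<\infty.
\]
By \eqref{nowaste}, Lemma~\ref{DD} applies and gives $[v(t)]\lesssim m_z$. Then \eqref{split} and $N\ge1$ give $m_z\lesssim C_\eta^{1/2}+\eta^4m_z$. Fixing $\eta$ small, we get $m_z\lesssim1$ uniformly in $z$.

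As $|z|\to\infty$, $F(u_z(t))\to0$ in $L^1_{\rm loc}$. Hence $f(t)\lesssim1$. Lemma~\ref{DD} now applies to $u$ itself:
\begin{equation}\label{YMf}
 Y\lesssim\cM f\lesssim1.
\end{equation}
Continuity in $L^4$ follows by applying the second estimate in \eqref{volume} to $u(t)-u(s)$.

\emph{2. Time averages.} Write $\|\varphi\|_{(T)}:=\sup_{|I|=T}\|\varphi\|_{L^2(I)}$. On an interval $I$ of length $T$, with concentric triple $3I$,
\[
 \cM f\le\cM(f\mathbf 1_{3I})+CT^{-1/2}\|f\|_{(T)},
\]
because an interval that meets $I$ and leaves $3I$ has length at least $T$. The maximal theorem gives $\|\cM f\|_{(T)}\lesssim\|f\|_{(T)}$. By \eqref{YMf}, and \eqref{split} with $v=u(t)$,
\[
 \|Y\|_{(T)}\lesssim\|f\|_{(T)}\lesssim C_\eta^{1/2}\|N^{-1/2}\|_{(T)}+\eta^4\|Y\|_{(T)}.
\]
The last term is finite and is absorbed for small $\eta$. This is \eqref{first}.
\end{proof}

The estimates of this section use only the compactness of the orbit, and they also hold for $W$. The strict energy gap enters next.

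\section{Two-Radius Positivity and the Inner Scale}\label{sec:positive}
\subsection{A directional gap}
Put $\sigma:=\frac13-E_c/G>0$.

\begin{lemma}\label{direction}
At every time, every constant symmetric matrix $H_0\succeq0$ satisfies
\[
 \int\nabla g\cdot H_0\nabla g\ge(\tfrac13+2\sigma)\tr H_0\int g^6.
\]
\end{lemma}
\begin{proof}
By diagonalization it suffices to take $H_0=\omega\otimes\omega$ with $|\omega|=1$. Write $A=A(g)$, $V=V(g)$ and $D:=\|\omega\cdot\nabla g\|_2^2$, which is positive since $0\ne g\in L^6$. As $|\nabla g|\le|\nabla u|$, \eqref{Kdata} and \eqref{sharp} give $V\le A<G$ and $E(g)\le E_c$. Applying \eqref{sharp} after a dilation by $\sqrt q$ in the direction $\omega$ gives
\[
 G^2qV\le(A-D+qD)^3\qquad(q>0).
\]
The choice $qD=G-A+D$ yields $V(G-A+D)\le GD$. Thus
\[
 \frac DV\ge\frac{G-A}{G-V}=\frac13+\frac{2(G/3-E(g))}{G-V}\ge\frac13+2\sigma.\qedhere
\]
\end{proof}

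\subsection{Exponential interaction geometry}
Write $r=|x|$ and set
\[
 \psi(x):=(1+r)e^{-r},\qquad \beta_s(x):=s^{-1}e^{-r/s}.
\]
Since $\psi=1-\frac12r^2+\frac13r^3-\cdots$ near the origin, $\psi\in W^{4,1}$. Its Fourier transform is $32\pi(1+|\xi|^2)^{-3}$. For $0<\lambda\le R$, define
\begin{equation}\label{kernel}
 \begin{aligned}
 k=k_{\lambda,R}&:=-\int_\lambda^R\psi(x/s)\,ds=\lambda e^{-r/\lambda}-Re^{-r/R},\\
 w=w_{\lambda,R}&:=\int_{1/R}^{1/\lambda}e^{-sr}\,ds=\frac{e^{-r/R}-e^{-r/\lambda}}r.
 \end{aligned}
\end{equation}
Then $k\in W^{4,1}$ and $\widehat k\le0$. Its radial derivatives are $k'=rw$ and $k''=\beta_\lambda-\beta_R$. Put
\[
 H:=D^2k+\beta_R\,\Id,\qquad\tau:=\tr H.
\]
The radial eigenvalue of $H$ is $\beta_\lambda$, and the two tangential eigenvalues are $w+\beta_R$. From \eqref{kernel},
\begin{equation}\label{eigen}
 0<\beta_\lambda\le w+\beta_R\lesssim(\lambda+r)^{-1},\qquad 2w\le\tau\le3(w+\beta_R).
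\end{equation}
In particular Lemma~\ref{phase} applies with $\beta=\beta_R$.

Each of $w,\beta_\lambda,\beta_R$ has its derivative bounded by $\lambda^{-1}$ times itself, and the two eigenvalues differ by $-rw'\le rw/\lambda$. Hence $H$ is continuous at the origin and $|\nabla H|\lesssim\tau/\lambda$. By Gronwall's inequality,
\begin{equation}\label{freeze}
 |H(z)-H(z_0)|\lesssim\frac{|z-z_0|}\lambda\,\tau(z_0)\qquad(|z-z_0|\le\lambda).
\end{equation}

\subsection{Coercivity along the compact orbit}
When $\lambda$ is large compared with the concentration scale, the directional gap persists for the variable matrix $H$, up to a Morrey error.

\begin{proposition}[Weighted gap]\label{coercive}
For every $\eps>0$ there is $\Lambda$ such that, for all $t\in\R$, $y\in\R^3$ and $\Lambda/N(t)\le\lambda\le R$,
\[
 (\tfrac13+\sigma)\int\tau(x-y)g^6\,dx\le\int\nabla g\cdot H(x-y)\nabla g\,dx
 +\eps Y(t)^2\int\frac{g^2\,dx}{(\lambda+|x-y|)^4}.
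\]
\end{proposition}
\begin{proof}
Translate so that $y=0$, and write
\[
 \mathcal D:=\int\nabla g\cdot H\nabla g,\qquad \mathcal E:=Y^2\int\frac{g^2}{(\lambda+|x|)^4}.
\]
For a small $\eta$, take $h$ and $B_t$ from \eqref{tail}, and let $\Lambda\ge C_\eta/\eta$.

\emph{1. The core.} Let $H_0:=H(x(t))$ and $\tau_0:=\tr H_0$. By \eqref{freeze}, $|H-H_0|\lesssim\eta\tau_0$ on $B_t$. Also $\int_{B_t^c}|\nabla g|^2\le\eta^2$ and $\int g^6\gtrsim1$. Since $H\succeq0$, Lemma~\ref{direction} gives
\begin{equation}\label{coregap}
 \mathcal D\ge\int\nabla g\cdot H_0\nabla g-C\eta\tau_0
 \ge(\tfrac13+2\sigma-C\eta)\int_{B_t}\tau g^6.
\end{equation}

\emph{2. The tail in the ball $\Omega:=B(0,\lambda)$.} Let $g_\Omega$ be the mean of $g$ on $\Omega$. The Sobolev--Poincar\'e inequality $\|g-g_\Omega\|_{L^6(\Omega)}\lesssim\|\nabla g\|_{L^2(\Omega)}$ and \eqref{volume} give
\begin{align*}
 \int_{\Omega\setminus B_t}g^6\le\int_\Omega|h|^4g^2
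 &\le2\|h\|_6^4\|g-g_\Omega\|_{L^6(\Omega)}^2+2g_\Omega^2\|h\|_4^4\\
 &\lesssim\eta^4\int_\Omega|\nabla g|^2+\eta^2Y^2\lambda^{-3}\int_\Omega g^2.
\end{align*}
On $\Omega$ we have $\tau\lesssim\lambda^{-1}$ and $H\succeq(e\lambda)^{-1}\Id$. Hence $\int_{\Omega\setminus B_t}\tau g^6\lesssim\eta(\mathcal D+\mathcal E)$.

\emph{3. The tail on the spheres $S:=\{|x|=r\}$, $r>\lambda$.} For almost every $r$ we have $g\in H^1(S)$. Let $g_S$ be the mean and $\nabla_S$ the tangential gradient. The two-dimensional Gagliardo--Nirenberg inequality, which is scale invariant, and \eqref{surface} give
\[
 \|g-g_S\|_{L^8(S)}^2\lesssim\|g\|_{L^4(S)}\|\nabla_Sg\|_{L^2(S)}\lesssim\|\nabla_Sg\|_{L^2(S)}.
\]
By \eqref{surface} we also have $\|h\|_{L^4(S)}\lesssim\eta$ and $\int_Sg^2\int_S|h|^2\lesssim\eta rY^2$. Therefore
\begin{align*}
 \int_{S\setminus B_t}g^6\le\int_S|h|^2g^4
 &\lesssim\|h\|_{L^4(S)}^2\|g-g_S\|_{L^8(S)}^4+\Bigl(r^{-2}\int_Sg^2\Bigr)^2\int_S|h|^2\\
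 &\lesssim\eta^2\int_S|\nabla_Sg|^2+\eta Y^2r^{-3}\int_Sg^2.
\end{align*}
By \eqref{eigen}, $\tau|\nabla_Sg|^2\le3\nabla g\cdot H\nabla g$ and $\tau\lesssim1/r$. Multiply by $\tau$, which is constant on $S$, and integrate over $r>\lambda$. Together with Step~2 this gives
\[
 \int_{B_t^c}\tau g^6\lesssim\eta(\mathcal D+\mathcal E).
\]

\emph{4. Conclusion.} Combining the last estimate with \eqref{coregap}, we obtain
\[
 (\tfrac13+2\sigma-C\eta)\int\tau g^6\le(1+C\eta)\mathcal D+C\eta\,\mathcal E.
\]
Divide by $1+C\eta$ and choose $\eta$ small in terms of $\sigma$ and $\eps$.
\end{proof}

\subsection{Selection of the inner radius}
The radius $\lambda$ must now follow the solution. We use the implicit equation of \cite{SZ}, applied to the full density. Put $\cG(t,s):=\cI_{\psi(\cdot/s)}(t)$ for $s>0$.

\begin{lemma}[Inner radius]\label{radius}
For every $\vartheta>0$, the equation $\cG(t,\lambda)=\vartheta\lambda^4$ defines a positive function $\lambda\in C^1(\R)$. With constants independent of $\vartheta$,
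\begin{equation}\label{radiusbounds}
 \lambda'\,(\partial_t\cG)(t,\lambda)\ge0,\qquad \vartheta\lambda\lesssim Y^2,\qquad
 \iint\frac{\rho(x)\rho(y)}{(\lambda+|x-y|)^4}\,dxdy\lesssim\vartheta.
\end{equation}
Given $\Lambda\ge2C_0$, we have $\lambda(t)\ge\Lambda/N(t)$ for all $t$ once $\vartheta$ is small enough.
\end{lemma}
\begin{proof}
By Plancherel's theorem,
\begin{equation}\label{plancherel}
 s^{-3}\cG(t,s)=\frac4{\pi^2}\int\frac{|\widehat\rho(t,\xi)|^2}{(1+s^2|\xi|^2)^3}\,d\xi.
\end{equation}
The right side is positive and decreasing in $s$, and it is $O(\|u\|_4^4)=O(Y^2)$ by \eqref{fY}. So it equals $\vartheta s$ at exactly one point $s=\lambda(t)$, and $\vartheta\lambda\lesssim Y^2$.

By \eqref{I1} and \eqref{plancherel}, $\cG$ is $C^1$ and $s\partial_s\cG\le3\cG$. At the root, therefore, $4\vartheta\lambda^3-\partial_s\cG>0$. The implicit function theorem gives $\lambda\in C^1$ and
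\[
 (4\vartheta\lambda^3-\partial_s\cG)\lambda'=\partial_t\cG,
\]
which proves the sign assertion.

Since $\psi\ge2/e$ on the unit ball, $(\lambda+|x|)^{-4}\lesssim\int_\lambda^\infty s^{-5}\psi(x/s)\,ds$. Also $\cG(t,s)\le\vartheta\lambda s^3$ for $s\ge\lambda$. The double integral in \eqref{radiusbounds} is thus at most $C\int_\lambda^\infty\vartheta\lambda s^{-2}\,ds=C\vartheta$.

Finally, at $s=\Lambda/N(t)$, \eqref{core} gives $\cG(t,s)\gtrsim N(t)^{-4}=\Lambda^{-4}s^4$. For small $\vartheta$ this forces $\cG(t,s)>\vartheta s^4$, that is, $s<\lambda(t)$.
\end{proof}

Only the last term in Lemma~\ref{phase}, which comes from the outer radius, remains to be estimated.

\section{The Outer Error and Exclusion of the Critical Element}\label{sec:closure}
\subsection{Hole filling in the outer radius}

\begin{proposition}[Interaction estimate]\label{morawetz}
For every $\eps>0$ there is $C(\eps)<\infty$ such that \eqref{second} holds on every bounded interval $I$. The implicit constant is independent of $\eps$ and $I$.
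\end{proposition}
\begin{proof}
\emph{1. Parameters.} Given $\eps$, take $\Lambda\ge2C_0$ as in Proposition~\ref{coercive}. Then take $\vartheta$ and $\lambda(t)\ge\Lambda/N(t)$ as in Lemma~\ref{radius}. The function $\lambda$ is bounded because $Y$ is. By \eqref{tail} and $N\ge1$, we can choose $R_0\ge\max\{C_0,2\sup\lambda\}$ with
\begin{equation}\label{R0}
 \int_{|x-x(t)|>R_0}|\nabla u(t)|^2\le\eps\vartheta\qquad(t\in\R).
\end{equation}
None of these choices depends on $I$.

\emph{2. The differential inequality.} For $R\ge R_0$, define $q_R:=\beta_R*\rho$ and
\[
 M_R(t):=-\int_{\lambda(t)}^R\partial_t\cG(t,s)\,ds,\qquad
 U_R(t):=\int(w_{\lambda(t),R}*\rho)\,g^6.
\]
By \eqref{kernel}, $M_R(t)$ is the right side of \eqref{I1} for $k=k_{\lambda(t),R}$. Since $|\nabla k|\le e^{-|x|/R}$,
\begin{equation}\label{action}
 |M_R|\lesssim\|\nabla k\|_1\|j\|_{3/2}\|\rho\|_3\lesssim R^3.
\end{equation}
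Moreover $M_R$ is $C^1$, and
\[
 M_R'=-\int_\lambda^R\partial_t^2\cG(t,s)\,ds+\lambda'\,(\partial_t\cG)(t,\lambda).
\]
The first term is $\cI_k''$ with the kernel held fixed, and the second is nonnegative. Apply Lemma~\ref{phase}, and integrate Proposition~\ref{coercive} against $\rho(y)\,dy$. Using $\tau\ge2w$ and \eqref{radiusbounds}, we find
\begin{equation}\label{differential}
 2\sigma U_R\le\tfrac18M_R'+C\eps\vartheta Y^2+2\int q_R|\nabla u|^2.
\end{equation}

\emph{3. The error is an increment of the main term.} Covering $\R^3$ by balls of radius $R$ shows that $\|q_R\|_\infty\lesssim Y^2$. Also $q_R(x)\le e\,q_R(x')$ when $|x-x'|\le R$. Split the last integral in \eqref{differential} at $|x-x(t)|=R$, and use \eqref{R0} and then \eqref{core}:
\begin{equation}\label{outer}
 \int q_R|\nabla u|^2\lesssim q_R(x(t))+\eps\vartheta Y^2\lesssim\int q_R\,g^6+\eps\vartheta Y^2.
\end{equation}
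On the other hand, $w_{\lambda,2R}-w_{\lambda,R}=\int_{1/(2R)}^{1/R}e^{-s|x|}\,ds$ lies between $\frac12\beta_R$ and $\beta_{2R}$. Hence
\begin{equation}\label{increment}
 \tfrac12\int q_R\,g^6\le U_{2R}-U_R\lesssim Y^2.
\end{equation}

\emph{4. Iteration.} Put $P(R):=\int_IU_R\,dt$ and $K:=\int_IY^2\,dt$; both are finite. Integrating \eqref{differential} and using \eqref{action}, \eqref{outer} and \eqref{increment}, we get, for all $R\ge R_0$,
\[
 P(R)\le C_1\bigl[P(2R)-P(R)+\eps\vartheta K+R^3\bigr],\qquad P(2R)-P(R)\le C_1K.
\]
Here $C_1$ depends only on $\K$. With $\alpha:=C_1/(1+C_1)<1$, the first inequality implies
\[
 P(R)\le\alpha P(2R)+\eps\vartheta K+R^3.
\]
Iterate this $n$ times, and bound $P(2^nR_0)$ by the second inequality:
\[
 P(R_0)\le\alpha^n\bigl(P(R_0)+C_1nK\bigr)+\frac{\eps\vartheta K}{1-\alpha}+8^nR_0^3.
\]
Fix $n$ with $\alpha^n\le\frac12$ and $n\alpha^n\le\eps\vartheta$. Then
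\begin{equation}\label{upper}
 P(R_0)\lesssim\eps\vartheta K+8^nR_0^3.
\end{equation}

\emph{5. The lower bound.} Since $R_0\ge2\lambda$, we have $w_{\lambda,R_0}\ge(2e\lambda)^{-1}$ on $B(0,\lambda)$. The ball in \eqref{core} has diameter at most $\lambda$. So \eqref{core} and \eqref{radiusbounds} give
\[
 U_{R_0}\gtrsim\lambda^{-1}N^{-2}\gtrsim\vartheta Y^{-2}N^{-2}.
\]
Consequently
\[
 N^{-1}\lesssim Y(U_{R_0}/\vartheta)^{1/2}\le\eps^{1/2}Y^2+\eps^{-1/2}\vartheta^{-1}U_{R_0}.
\]
Integrating over $I$ and inserting \eqref{upper} proves \eqref{second}, with $C(\eps):=\eps^{-1/2}\vartheta^{-1}8^nR_0^3$.
\end{proof}

\subsection{Square integrability and vanishing of the mass}
\begin{proof}[Proof of Theorem~\ref{mainthm}]
\emph{1. Absorption.} If the theorem fails, Proposition~\ref{orbit} supplies the solution $u$ studied above. The quantity $K_T:=\sup_{|I|=T}\int_IY^2\,dt$ is finite, and Propositions~\ref{morrey} and~\ref{morawetz} give
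\[
 K_T\lesssim\eps^{1/2}K_T+C(\eps).
\]
Fix $\eps$ small and let $T\to\infty$. Then $Y\in L^2(\R)$, so $f\in L^2\cap L^\infty(\R)$ by \eqref{fY}.

\emph{2. The mass tends to zero.} Apply \eqref{DDbound} to $u$, use $\kappa_r(a)\le a^{-3/4}$, and let $r\to\infty$:
\[
 \|u(t)\|_2^2\lesssim\int_0^\infty a^{-3/4}f(t-a)\,da\int_0^\infty b^{-3/4}f(t+b)\,db.
\]
The function $a^{-3/4}$ belongs to $L^{5/4}(0,1)$ and to $L^2(1,\infty)$. So the first factor is bounded, and the second is at most $C(\|f\|_{L^5(t,\infty)}+\|f\|_{L^2(t,\infty)})$. Thus $\|u(t)\|_2\to0$ as $t\to\infty$.

\emph{3. Contradiction.} Letting $R\to\infty$ in \eqref{localmass} gives $\|u(0)\|_2\le\|u(t)\|_2$ for every $t$. Hence $u(0)=0$, contrary to $0\notin\K$. Every solution with data satisfying \eqref{threshold} therefore has finite $L^{10}_{t,x}$ norm, is global, and scatters in both time directions.
\end{proof}

\end{document}
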